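\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\forces}{\Vdash}
\newcommand{\rs}{\mathbin{\upharpoonright}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{PFA$(S)[S]$ and copies of $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that under PFA$(S)[S]$ every perfect pre-image of $\omega_1$ of cardinality less than $2^{\cc}$ includes a copy of $\omega_1$. The bound is best possible, and the theorem of Dow and Tall on countably tight pre-images is a special case. We also answer a question of theirs: $\bb=\cc$, and hence PFA$(S)[S]$, yields a Fr\'echet--Urysohn, countably compact, non-compact space that includes no perfect pre-image of $\omega_1$.
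\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Math.\ Subj.\ Class.\ Primary 54A35, 54D20, 03E57; Secondary 03E17, 54A25, 54D55, 54G20.}
\footnotetext{Key words and phrases: coherent Souslin tree, countably compact, $\omega$-bounded, countably tight, Fr\'echet--Urysohn, perfect pre-image of $\omega_1$.}}

\section{Introduction}

This paper continues the work of Dow and Tall \cite{DT1,DT2} on countably compact spaces under PFA$(S)[S]$. Here $S$ is a coherent Souslin tree, and PFA$(S)$ is the Proper Forcing Axiom restricted to posets that keep $S$ Souslin. ``PFA$(S)[S]$ implies $\varphi$'' means that $S$ forces $\varphi$ over every model of PFA$(S)$. All spaces are regular and $T_1$.

The main theorem of \cite{DT2}, whose PFA version is due to Eisworth \cite{E}, is:

\begin{thm}[\cite{DT2}]\label{old}
Under PFA$(S)[S]$, if a perfect pre-image of $\omega_1$ has countable tightness, then $\omega_1$ embeds in it.
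\end{thm}

Problem 1 of \cite{DT2} asks whether this extends to all countably tight spaces that are countably compact but not compact, or equivalently whether each such space includes a perfect pre-image of $\omega_1$. We show that the hypothesis on tightness in Theorem \ref{old} can be replaced by a much weaker one, and that the extension asked for is false.

\begin{thm}\label{A}
PFA$(S)[S]$ implies that if $f\colon X\to\omega_1$ is a perfect surjection whose fibres have cardinality less than $2^{\cc}$, then $f$ maps some subspace of $X$ homeomorphically onto a closed unbounded subset of $\omega_1$.
\end{thm}

The bound $2^{\cc}$ is optimal. In the countably tight case there is a closed subspace, still mapping onto $\omega_1$, whose fibres have cardinality at most $\cc$.

\begin{thm}\label{B}
PFA$(S)[S]$ implies there is a Fr\'echet--Urysohn, countably compact, non-compact space that includes no perfect pre-image of $\omega_1$.
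\end{thm}

The example needs only $\bb=\cc$, so it also exists under PFA, MA or CH.

The closest earlier work after \cite{DT2} is that of Bella, Dow and Hern\'andez-Guti\'errez \cite{BDH}. Extending \cite{BDFN} and \cite{E}, they obtain from PFA a copy of $\omega_1$ in every completely regular, countably compact, non-compact space in which closed subsets of separable subspaces have dense sets of points of relative character at most $\aleph_1$. This gives the PFA analogue of Theorem \ref{A}. The difficulty under PFA$(S)[S]$ is that no one node of $S$ need decide $\aleph_1$ many neighborhoods. We get around it by running a \v Cech--Posp\'{\i}\v sil argument in the ground model (Lemma \ref{converge}). They also construct, from $\bb=\cc=\aleph_2$, a compact, sequentially compact space mapping onto $\omega_1+1$ with no cofinal copy of $\omega_1+1$. That space has uncountable tightness, but we borrow two devices from its construction, identified in Section \ref{secex}.

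We use the fact that PFA$(S)$ implies $\mathfrak p=\cc=\aleph_2$; see \cite{To} and \cite{DT2}. Forcing with $S$ adds no reals, and every set of $\aleph_1$ reals in the extension is covered by such a set from the ground model. Hence PFA$(S)[S]$ implies $\bb=\cc=\aleph_2$.

\section{Tame spaces}

Our positive results all come from one theorem.

\begin{defn}
A space is \textbf{tame} if, whenever $K$ is a non-empty closed subset of the closure of a countable set, some non-empty compact set of cardinality less than $2^{\cc}$ is a relative $G_\delta$ in $K$.
\end{defn}

\begin{thm}\label{main}
PFA$(S)[S]$ implies the following. Let $X$ be tame and countably compact. Let $\mc C$ be a family of sequentially closed subsets of $X$ with the finite intersection property and with empty intersection, and let $C_\alpha\in\mc C$ for $\alpha<\omega_1$. Then there is an embedding $h\colon\omega_1\to X$ such that each $h^{-1}(C_\alpha)$ is co-countable.
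\end{thm}

The proof occupies Section \ref{secproof}. We first draw some consequences.

\begin{cor}\label{dich}
PFA$(S)[S]$ implies a tame, countably compact space either is compact and sequential or includes a copy of $\omega_1$.
\end{cor}

\begin{proof}
If $X$ is not compact, there is a family $\mc C$ of closed sets as in Theorem \ref{main}. If $Y\subseteq X$ is sequentially closed and $z\in\overline Y\setminus Y$, use the sets $Y\cap\overline V$, where $V$ is a neighborhood of $z$.
\end{proof}

\begin{cor}\label{small}
PFA$(S)[S]$ implies a countably compact, non-compact space includes a copy of $\omega_1$ if it is scattered, or has cardinality less than $\cc$, or is locally compact and has cardinality less than $2^{\cc}$.
\end{cor}

\begin{proof}
Scattered spaces are tame. A non-empty countably compact space without isolated points has at least $\cc$ points, so the second case reduces to the first. In a locally compact space, every point lies in a compact $G_\delta$.
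\end{proof}

\section{$\omega$-bounded spaces}

Recall that a space is \textbf{$\omega$-bounded} when the closures of its countable subsets are compact. If these closures have cardinality less than $2^{\cc}$, the space is tame. Corollary \ref{dich} therefore gives:

\begin{thm}\label{ombdd}
PFA$(S)[S]$ implies an $\omega$-bounded space whose separable subspaces have cardinality less than $2^{\cc}$ either is compact and sequential or includes a copy of $\omega_1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{A}]
Every countable subset of $X$ lies in some $f^{-1}[0,\gamma]$. This set is compact, and has cardinality less than $2^{\cc}$ because $2^{\cc}$ has uncountable cofinality. So $X$ is tame and countably compact. Apply Theorem \ref{main} with $C_\alpha=f^{-1}[\alpha,\omega_1)$. The map $f\circ h\colon\omega_1\to\omega_1$ is continuous and eventually exceeds each countable ordinal, so it is the identity on a closed unbounded set $E$. The required subspace is $h[E]$.
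\end{proof}

\begin{rem}
Let $D$ be the set $\omega_1$ with the discrete topology, and let $X\subseteq\beta D$ be the union of the closures of the countable subsets of $D$. The identity $D\to\omega_1$ extends to a perfect map of $X$ onto $\omega_1$. This well-known space has cardinality $2^{\cc}$ and no non-trivial convergent sequences. So the bound in Theorems \ref{A} and \ref{ombdd} cannot be raised.
\end{rem}

To recover Theorem \ref{old} we need the next lemma. It follows from Todorcevic's theorem \cite{To} that compact countably tight spaces are sequential under PFA$(S)[S]$. Our forcing gives a short proof of it, which we include in Section \ref{secproof}.

\begin{lem}\label{tight}
PFA$(S)[S]$ implies separable, compact, countably tight spaces have cardinality at most $\cc$.
\end{lem}

Thus countably tight $\omega$-bounded spaces fall under Theorem \ref{ombdd}, and Theorem \ref{old} follows. If $f\colon X\to\omega_1$ is a perfect surjection and $X$ is countably tight, choose one point from each fibre. The closure of the chosen points is the union of the closures of its countable subsets, so it has cardinality at most $\cc$, and Theorem \ref{A} applies to it. Todorcevic's theorem also follows from Theorem \ref{ombdd}, since a compact countably tight space includes no copy of $\omega_1$.

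\begin{prob}
Does PFA$(S)[S]$ imply that perfect pre-images of $\omega_1$ of tightness $\aleph_1$ include copies of $\omega_1$?
\end{prob}

\section{A problem of Dow and Tall}\label{secex}

A perfect pre-image of $\omega_1$ is $\omega$-bounded and not compact. So Theorem \ref{B} is a consequence of:

\begin{thm}\label{example}
Assume $\bb=\cc$. There is a zero-dimensional, Fr\'echet--Urysohn, sequentially compact space $X$ of cardinality at most $\cc$, admitting a closed map onto $\omega_1$, all of whose $\omega$-bounded subspaces are compact.
\end{thm}

We arrange the points in a tree and split them repeatedly, as in the $T$-algebras of Koszmider \cite{K}; see also \cite{DS}. The use of $\bb=\cc$ to expand a sequence of points to a sequence of clopen sets goes back to van Douwen \cite{vD}. The proof of Lemma \ref{subseq}, and the diagonalization against promised sequences in task (III) below, follow \cite{BDH}. Unlike \cite{BDH}, we keep only those points that were first countable when they were introduced.

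Let $\lambda$ be the ordinal sum $\omega_1+\cc$. For $\omega_1\le\alpha\le\lambda$ we define a set $X_\alpha$ with $\omega_1\subseteq X_\alpha\subseteq\alpha$, a tree order $\prec$ on $X_\alpha$ contained in the usual order, and sets $W^x_k\subseteq X_\alpha$ for $x\in X_\alpha$ and $k<\omega$. Distinct points on a limit level may have the same predecessors. For $\beta\le\alpha$, let $\mc B_\beta$ be the algebra of sets generated by the $W^x_k$ with $x<\beta$. Give $X_\alpha$ the topology with base $\mc B_\alpha$, and put $u_x=\{U\in\mc B_\alpha:x\in U\}$. A sequence \emph{converges to} an ultrafilter $u$ on $\mc B_\alpha$ if each member of $u$ contains almost all (that is, all but finitely many) of its terms.

In passing from $\alpha$ to $\alpha+1$ we add at most the one point $\alpha$. If we add it, we choose an ultrafilter $u$ on $\mc B_\alpha$ and put $\alpha$ into exactly those old sets that belong to $u$. At limits we take unions. Boolean relations between the sets are never disturbed, so we keep the same name for a set as it grows.

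A \emph{child} of $x$ is an immediate $\prec$-successor of $x$. Put $Z_x=\{y:x\preceq y\}$. A \emph{cell with root $x$} is either $Z_x$ or a set $Z_x\setminus Z_y$, where $y$ is a child of $x$. Define
\[
W_k(Z_x)=W^x_k,\qquad W_k(Z_x\setminus Z_y)=W^x_k\setminus W^y_0 .
\]
A cell $G$ \emph{decides} a set $U$ if some $W_k(G)$ is included in $U$ or disjoint from $U$. The inductive hypotheses are:
\begin{enumerate}
\item[(1)] The sets $W^x_k$ decrease with $k$, their intersection is $Z_x$, and $W^x_k\setminus W^x_{k+1}\in\mc B_x$.
\item[(2)] If $y$ is a child of $x$, then for each $k$ there is $m$ with $W^y_0\cap W^x_m\subseteq W^y_k$.
\item[(3)] A cell $G$ decides $W^z_k$ unless $z$ is an element of $G$ other than its root.
\item[(4)] The $\prec$-minimal points are the members of $\omega_1$.
\end{enumerate}
These persist at limit stages. By (1), $X_\alpha$ is Hausdorff and the sets decided by a given cell form an algebra. By (1) and (2), $W^y_0\cap Z_x=Z_y$ when $y$ is a child of $x$. Hence $G=\bigcap_kW_k(G)$ for every cell $G$.

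To start, let $X_{\omega_1}=\omega_1$ with $\prec$ empty. Let $W^x_k=\{x\}$ if $x$ is not a limit ordinal, and otherwise let $W^x_k=(x_k,x]$, where $x_k$ increases to $x$. Each $[0,\gamma]$ is then in $\mc B_{\gamma+1}$, and (1)--(4) hold.

At any stage, let $f(a)\in\omega_1$ be the minimal point $\preceq a$. By (3), each $U\in\mc B_{\omega_1}$ equals $f^{-1}(U\cap\omega_1)$, so $f$ is continuous. Every sequence lies in some $f^{-1}[0,\gamma]$. For $\alpha<\lambda$ this set has fewer than $\cc$ points and fewer than $\cc$ subsets in $\mc B_\alpha$. So, before stage $\lambda$, an ultrafilter to which some sequence converges has a base of cardinality less than $\cc$. This applies in particular to each $u_x$.

For an ultrafilter $u$ on $\mc B_\alpha$, put $b(u)=\{x:W^x_k\in u\text{ for all }k\}$. Thus $b(u_x)=\{y:y\preceq x\}$.

\begin{lem}\label{basic}
The following hold at each stage $\alpha\le\lambda$.
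\begin{enumerate}
\item[(a)] The sets $W^x_m\setminus\bigcup_{y\in F}W^y_0$, with $F$ a finite set of children of $x$, form a base at $x$.
\item[(b)] In a disjoint family of cells, almost all members decide any given $U\in\mc B_\alpha$.
\item[(c)] $b(u)$ is a downward closed chain. If $y$ is a child of some $x\in b(u)$ and $W^y_0\in u$, then $y\in b(u)$. If $b(u)$ has a largest element $x$, then $u=u_x$.
\end{enumerate}
\end{lem}

\begin{proof}
By (3), $W^z_k$ is decided by $Z_x$ if $z\not\succ x$, and by $Z_x\setminus Z_y$ if $z\in Z_y$ for a child $y$ of $x$. This gives (a). Part (b) is immediate from (3).

Let $x\in b(u)$ and $z\not\succeq x$. Then $Z_x$ decides each $W^z_k$, so $W^z_k\in u$ if and only if $x\in W^z_k$. Hence $z\in b(u)$ if and only if $z\prec x$. This proves the first assertion of (c). The second follows from (2), and the third from the second and (a).
\end{proof}

For a non-maximal $r\in b(u)$, let $r^+$ be its child in $b(u)$. The \emph{$u$-cells} are the cells of the following two kinds:
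\begin{itemize}
\item $Z_r\setminus Z_{r^+}$, where $r$ is a non-maximal element of $b(u)$;
\item $Z_c$, where $c\notin b(u)$, $c$ is not a child of any point, and all predecessors of $c$ lie in $b(u)$.
\end{itemize}
They are pairwise disjoint. They cover exactly $X_\alpha\setminus Z_x$ if $u=u_x$, and they cover $X_\alpha$ if $u$ is not of this form. To see this for a point $a\notin b(u)$, consider the least $c\preceq a$ outside $b(u)$.

\begin{lem}\label{cells}
Let $G$ be a $u$-cell.
\begin{enumerate}
\item[(a)] $W_m(G)\notin u$ for all large $m$.
\item[(b)] If $G'$ is any cell with some $W_m(G')\notin u$, then $G'$ decides every $W_k(G)$.
\item[(c)] If $u=u_x$, then $Z_x$ decides every $W_k(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. The set $W_k(G)$ is a Boolean combination of sets $W^z_j$, where $z\in b(u)$ or $z$ is the root of a $u$-cell of the second kind. If $r\prec z$ for such a $z$, then $r$ is a non-maximal element of $b(u)$ and $r^+\preceq z$. In particular $z\not\succ x$ if $u=u_x$, which gives (c).

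If (b) fails, then by (3) some such $z$ belongs to $G'$, and the root $r$ of $G'$ satisfies $r\prec z$. So $r\in b(u)$, and $G'$ is $Z_r$ or is $Z_r\setminus Z_y$ with $y\ne r^+$. By Lemma \ref{basic}(c), every $W_m(G')$ is in $u$, a contradiction.
\end{proof}

\begin{lem}\label{extend}
Let $\alpha<\lambda$. Suppose $\langle a_n\rangle$ converges to $u$ and each $a_n$ lies in a $u$-cell $G_n$. Let $\mc Q$ be a family of fewer than $\cc$ sequences converging to $u$, each of which misses $G_n$ for almost all $n$. Then the point $\alpha$ can be added, with set of predecessors $b(u)$, so that \textup{(1)--(4)} hold, $a_n\in W^\alpha_n$ for all $n$, and $W^\alpha_0$ contains only finitely many terms of each member of $\mc Q$. A sequence that converged to a point $x$ with $u_x\neq u$ still does so.
\end{lem}

\begin{proof}
By Lemma \ref{cells}(a), no cell occurs infinitely often among the $G_n$. So by Lemma \ref{basic}(b), given $U\in u$, for almost all $n$ some $W_m(G_n)$ is included in $U$. If $Q\in\mc Q$ misses $G_n$, then it misses some $W_m(G_n)$, because a set outside $u$ contains only finitely many terms of $Q$. Since $u$ has a base of size less than $\bb$, we can choose $V_n=W_{m(n)}(G_n)\notin u$ so that each $U\in u$ includes almost all $V_n$, and each $Q\in\mc Q$ misses almost all $V_n$. Add $\alpha$ according to $u$, and put
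\[
W^\alpha_k=\{\alpha\}\cup\bigcup_{n\ge k}V_n .
\]
An old set $U\notin u$ meets only finitely many $V_n$, so $U\cap W^\alpha_k$ is an old set. This gives the last assertion of the lemma. Taking $U=V_k$, it also gives (1) for $\alpha$. For old points, (1) holds because the predecessors of $\alpha$ are the members of $b(u)$.

If $\alpha$ is a child of $x$, then $u=u_x$. By Lemma \ref{cells}(c), each $V_n$ is disjoint from some $W^x_m$, and (2) follows. Condition (4) holds because $u$ contains some $f^{-1}[0,\gamma]$, so that $b(u)$ meets $[0,\gamma]$ by compactness.

It remains to check the new instances of (3). Let $G'$ be an old cell. If all $W_m(G')$ are in $u$, then $\alpha\in G'$ and nothing is required. Otherwise some $W_m(G')$ omits $\alpha$ and meets only finitely many $V_n$. Each of these is decided by $G'$, by Lemma \ref{cells}(b), so $G'$ decides $W^\alpha_k$. The new cell $Z_\alpha$ decides every generator, by the choice of the $V_n$. If $\alpha$ is a child of $x$, there is also the new cell $Z_x\setminus Z_\alpha$. It decides each $W^\alpha_k$ by definition, and it decides $W^z_k$ for $z\not\succ x$ because $Z_x$ does.
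\end{proof}

\begin{lem}\label{subseq}
For $\alpha<\lambda$, every sequence in $X_\alpha$ has a subsequence converging to an ultrafilter on $\mc B_\alpha$.
\end{lem}

\begin{proof}
Suppose $\langle a_n\rangle$ is a counterexample, lying in $f^{-1}[0,\gamma]$. Say that $U$ \emph{splits} an infinite $I\subseteq\omega$ if $a_n\in U$ for infinitely many $n\in I$ and $a_n\notin U$ for infinitely many $n\in I$. Let $z=z(I)$ be least such that some $W^z_k$ splits $I$, and call this set $W(I)$.

No member of $\mc B_z$ splits $I$, and $W^z_j\mathbin{\triangle}W(I)\in\mc B_z$ for all $j$. It follows that each $W^z_j$ contains $a_n$ for infinitely many $n\in I$, and that no $W^z_j$ splits either of the two parts into which $W(I)$ divides $I$. By (3), $Z_z$ decides all members of $\mc B_z$. Hence a member of $\mc B_z$ contains $z$ if and only if it contains $a_n$ for almost all $n\in I$. In particular, $z\in f^{-1}[0,\gamma]$.

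Put $I_\emptyset=\omega$, $I_{s0}=\{n\in I_s:a_n\in W(I_s)\}$ and $I_{s1}=I_s\setminus I_{s0}$. For $h\in2^\omega$, let $I_h$ be an infinite pseudo-intersection of the $I_{h\rs n}$. Then $z(I_h)>z(I_{h\rs n})$ for all $n$. So $z(I_h)\in W(I_{h\rs n})$ if and only if $h(n)=0$. This gives $\cc$ distinct points of $f^{-1}[0,\gamma]$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
During the recursion we make \emph{promises}, at most one at each stage. A promise is a pair $(x,Q)$, where $Q$ is a sequence converging to $x$, and we undertake to preserve this convergence. That is automatic at limit stages. There are $\cc$ tasks of the three kinds below, with data taken from $\lambda$. We schedule each at cofinally many stages, and do nothing if its data are not in $X_\alpha$ or its hypotheses fail there. A \emph{selector} of an array $\langle a_{n,j}:n,j<\omega\rangle$ is a sequence $\langle a_{n,h(n)}:n<\omega\rangle$ with $h\in\omega^\omega$.

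\smallskip
(I) \emph{We are given a sequence.} Take a subsequence converging to an ultrafilter $u$. If $u=u_x$, promise this subsequence to $x$. Otherwise apply Lemma \ref{extend} with $\mc Q=\emptyset$, and promise the subsequence to the new point. Earlier promises are kept.

\smallskip
(II) \emph{We are given a point $x$ and an array.} If some selector converges to $x$, promise one such selector to $x$.

\smallskip
(III) \emph{We are given a point $x$ and an array satisfying the following: every selector converges to $x$; and for each $n$, the points $a_{n,j}$ $(j<\omega)$ lie in distinct $u_x$-cells $G_{n,j}$ and do not have $x$ in their closure.} Let $\mc Q$ consist of the sequences promised to $x$. Given $n$, take $U\in u_x$ containing no $a_{n,j}$. By Lemma \ref{basic}(b), almost all $G_{n,j}$ miss $U$. So each $Q\in\mc Q$ meets $G_{n,j}$ for only finitely many $j$. By $\bb=\cc$, there is $h$ such that each $Q\in\mc Q$ misses $G_{n,h(n)}$ for almost all $n$. Apply Lemma \ref{extend} to this selector. We obtain a child $\alpha$ of $x$ such that $W^\alpha_0$ contains the selector. All promises are kept, those at $x$ by Lemma \ref{basic}(a).

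\smallskip
Let $X=X_\lambda$. By (I), $X$ is sequentially compact. Hence the continuous surjection $f\colon X\to\omega_1$ is closed.

To see that $X$ is Fr\'echet--Urysohn, let $x\in\overline A$. Let $F$ be the set of children $y$ of $x$ such that $A$ meets every $W^y_k$. If $F$ is finite, choose $a_n\in A\cap W^x_n\setminus\bigcup_{y\in F}W^y_0$. For each child $y\notin F$, (2) gives $m$ with $A\cap W^y_0\cap W^x_m=\emptyset$. So $a_n\to x$ by Lemma \ref{basic}(a).

If $F$ is infinite, choose distinct $y_n\in F$ and points $a_{n,j}\in A\cap W^{y_n}_j$. Let $U\in u_x$. By Lemma \ref{basic}(a) and (b), for almost all $n$ we have $y_n\in U$ and $Z_{y_n}$ decides $U$. For such $n$, almost all $a_{n,j}$ are in $U$. At any stage before $\lambda$, the character of $x$ is less than $\bb$, so some selector converges to $x$ at that stage. Task (II) then makes a selector converge to $x$ in $X$.

Finally, suppose $Y\subseteq X$ is $\omega$-bounded and not compact. As $X$ is countably tight, $Y$ is closed. Let $\mc F$ be a maximal filter of closed sets with $Y\in\mc F$ and $\bigcap\mc F=\emptyset$. The ultrafilter $u=\mc F\cap\mc B_\lambda$ is not of the form $u_x$, so the $u$-cells partition $X$. Each of them misses a member of $\mc F$, so each member of $\mc F$ meets infinitely many of them. For $F\in\mc F$, let $L(F)$ be the set of limits of sequences in $F$ whose terms lie in distinct $u$-cells. By sequential compactness, $L(F)$ meets every member of $\mc F$. Thus $\overline{L(F)}\in\mc F$.

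Take a countable elementary submodel $M$ of a large $H(\theta)$, containing $Y$, $\mc F$ and the whole construction. Let $Z=\bigcap_{r\in b(u)}Z_r$, a closed set belonging to $M$. Choose a decreasing base $\langle F_n\rangle$ for $\mc F\cap M$ such that $F_0\subseteq Y$ and $F_0$ is either included in $Z$ or disjoint from $Z$. The set
\[
T=\bigcap_n\overline{F_n\cap M}
\]
is compact and non-empty. The sets $Z_y$ are closed, so by Zorn's Lemma $T$ has a $\prec$-maximal element $x$. This point lies in every member of $\mc F\cap M$. Therefore $x\notin M$ and $b(u_x)\cap M=b(u)\cap M$.

We claim that a $u$-cell $G$ which meets $F_0\cap M$ is a $u_x$-cell. Note that $G\in M$. If $G=Z_r\setminus Z_{r^+}$, then $r^+\preceq x$ and we are done. If $G=Z_c$, then $c\notin b(u_x)$, and we must see that the predecessors of $c$ are below $x$. If they form a proper initial segment of $b(u)$, they lie below a member of $b(u)\cap M$, hence below $x$. If they form all of $b(u)$, then $F_0$ meets $Z$. In that case $x\in F_0\subseteq Z$, and the claim again follows.

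Fix $n$. Since $\overline{L(F_n)}\in\mc F\cap M$, elementarity and the Fr\'echet--Urysohn property give $x\in\overline{L(F_n)\cap M}$. Pick a point of $L(F_n)\cap M\cap W^x_n$. It is different from $x$. By elementarity it is the limit of points $a_{n,j}\in F_n\cap M\cap W^x_n$ lying in distinct $u$-cells, and hence in distinct $u_x$-cells. So $x\notin\overline{\{a_{n,j}:j<\omega\}}$.

Any cluster point of a selector of this array lies in $T\cap Z_x=\{x\}$. By countable compactness, every selector converges to $x$ in $X$. Thus the hypotheses of (III) hold in $X$. They also hold at every sufficiently late stage, since only countably many neighborhoods are needed to witness the condition on closures. So for some child $y$ of $x$, the clopen set $W^y_0$, which omits $x$, contains a selector. This is a contradiction.
\end{proof}

\begin{rem}
The space $X$ is not $\omega$-bounded. Passing to the closure of a suitable countable subset, we get a separable example for Theorem \ref{B}. First countability cannot be achieved under PFA$(S)[S]$, by Corollary \ref{dich}. Under CH, the example shows that the consistency result of Eisworth and Nyikos \cite{EN}, that first countable, countably compact, non-compact spaces may all include $\omega_1$, does not extend to Fr\'echet--Urysohn spaces.
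\end{rem}

Combining Theorem \ref{example} with Corollary \ref{small}, Theorem \ref{ombdd} and the remark following it, we get two exact values.

\begin{cor}
PFA$(S)[S]$ implies that the least cardinality of a non-compact space including no copy of $\omega_1$ is $\cc$ among countably compact spaces, and is $2^{\cc}$ among $\omega$-bounded spaces.
\end{cor}

We do not know whether the hypothesis $\bb=\cc$ can be dropped.

\begin{prob}
Is there in ZFC a countably tight, countably compact, non-compact space including no copy of $\omega_1$?
\end{prob}

\section{Copies of $\omega_1$ in tame spaces}\label{secproof}

We now prove Theorem \ref{main} and Lemma \ref{tight}. The use of elementary submodels and traces of a maximal filter is standard in the PFA arguments; see \cite{BDH}. The idea of working with symmetric filters on products over all the generic branches is from \cite{DT1,DT2}. No familiarity with those papers is assumed.

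Let $V$ be a model of PFA$(S)$. We take $S\subseteq\omega^{<\omega_1}$, with levels $S_\alpha$. Any two nodes on the same level differ in finitely many places, and $S$ is closed under finite modifications. We regard a generic branch $g$ as a function on $\omega_1$. If $t$ is a branch, or a node at least as long as $s$, then $s\oplus t$ is $t$ with its initial segment replaced by $s$. We use these standard facts.
\begin{itemize}
\item $S$ adds no countable sequences of ground model sets. If $g$ is generic, so is $s\oplus g$, and $V[s\oplus g]=V[g]$.
\item Let $N\prec H(\theta)$ be countable with $S\in N$, and put $\delta_N=N\cap\omega_1$. Then $N[g]\prec H(\theta)^{V[g]}$ and $N[g]\cap V=N$. Each node of $S_{\delta_N}$ decides every statement about $H(\theta)^{V[g]}$ whose parameters have names in $N$.
\end{itemize}

By the first fact, a counterexample to either result in one generic extension gives one in every generic extension. So we may work with names whose properties are forced by the root of $S$. Let $\dot X$ name a space whose underlying set is a cardinal $\kappa$, and write $X[g]$ for its value.

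Fix in $V$ a proper filter $\mc U$ on $\omega$ containing the cofinite sets. A set is \emph{$\mc U$-closed} if it contains every $\mc U$-limit of a sequence of its points. We shall take $\mc U$ to be the cofinite filter for Theorem \ref{main}, and an ultrafilter for Lemma \ref{tight}. Let $\dot{\mc C}$ name a family of $\mc U$-closed subsets of $\dot X$ with the finite intersection property.

Put $\Lambda=\bigcup_{\alpha<\omega_1}\kappa^{S_\alpha}$. For $\sigma\in\kappa^{S_\alpha}$, let $\sigma[g]=\sigma(g\rs\alpha)$. As $S$ is Souslin, every name for a point of $\dot X$ is equivalent to a member of $\Lambda$. Define
\[
X_\alpha[g]=\prod_{v\in S_\alpha}X[v\oplus g],\qquad
e^g_\alpha(\sigma)=\langle\sigma[v\oplus g]:v\in S_\alpha\rangle\quad(\sigma\in\Lambda).
\]
The underlying set of $X_\alpha[g]$ is $\kappa^{S_\alpha}\subseteq\Lambda$, and $e^g_\alpha$ is the identity on it. We identify $X_0[g]$ with $X[g]$. For $\beta<\alpha$ and $v\in S_\alpha$, define $\pi_{\beta,v}(z)(w)=z(w\oplus v)$ for $w\in S_\beta$. This is the projection of $X_\alpha[g]$ onto $X_\beta[v\oplus g]$, and $\pi_{\beta,v}\circ e^g_\alpha=e^{v\oplus g}_\beta$.

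\begin{lem}\label{filters}
There are names $\dot{\mc F}_\alpha$ $(\alpha<\omega_1)$ such that, for every generic $g$:
\begin{enumerate}
\item[(a)] $\mc F_\alpha[g]$ is a maximal filter of $\mc U$-closed subsets of $X_\alpha[g]$, and $\mc C[g]\subseteq\mc F_0[g]$;
\item[(b)] $\mc F_\alpha[v\oplus g]=\mc F_\alpha[g]$ for $v\in S_\alpha$;
\item[(c)] if $\beta<\alpha$, $v\in S_\alpha$ and $F\in\mc F_\beta[v\oplus g]$, then $\pi_{\beta,v}^{-1}(F)\in\mc F_\alpha[g]$.
\end{enumerate}
\end{lem}

\begin{proof}
Use recursion on $\alpha$; the case $\alpha=0$ is clear. For $\alpha>0$, let $\mc E[g]$ be the family of all the sets $\pi_{\beta,v}^{-1}(F)$ in (c). These are $\mc U$-closed. Take finitely many of them, $\pi_{\beta_i,v_i}^{-1}(F_i)$, and let $\beta$ be the largest $\beta_i$. If $\beta_i<\beta$, then $\pi_{\beta_i,v_i}=\pi_{\beta_i,v_i\rs\beta}\circ\pi_{\beta,v_i}$. So by (c) at $\beta$ we may assume that all $\beta_i=\beta$.

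If $v_i$ and $v_j$ agree on $[\beta,\alpha)$, then $\pi_{\beta,v_i}=\pi_{\beta,v_j}$, and by (b) the sets $F_i$ and $F_j$ belong to the same filter. Otherwise the two projections use disjoint sets of coordinates. Hence $\mc E[g]$ has the finite intersection property.

Neither $\mc E[g]$ nor $X_\alpha[g]$ depends on $g\rs\alpha$. Choose a name $\dot{\mc F}$ for a maximal filter of $\mc U$-closed sets extending $\mc E[\dot g]$. Fix $v_0\in S_\alpha$ and put $\mc F_\alpha[g]=\mc F[v_0\oplus g]$.
\end{proof}

A subset of $X_\alpha[g]$ is \emph{positive} if it meets every member of $\mc F_\alpha[g]$.

Take a large regular $\theta$. Let $\mc N$ be the set of countable $N\prec H(\theta)$ containing the objects fixed so far, together with the further names specified in each application. For $N\in\mc N$, put $\Lambda_N=\Lambda\cap N$. Let $\mc H_N$ be the countable family of all sets
\[
H(\alpha,s,\dot F)=\{\sigma\in\Lambda_N: s\forces e^{\dot g}_\alpha(\sigma)\in\dot F\},
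\]
where $\alpha<\delta_N$, $s\in S_{\delta_N}$, $\dot F\in N$ and $s\forces\dot F\in\dot{\mc F}_\alpha$.

\begin{lem}\label{fip}
$\mc H_N$ has the finite intersection property.
\end{lem}

\begin{proof}
Consider $H(\alpha_i,s_i,\dot F_i)$ for $i<m$. By coherence, there is $\alpha<\delta_N$, above all $\alpha_i$, such that the $s_i$ agree on $[\alpha,\delta_N)$. Let $g\supseteq s_0$ be generic and put $v_i=s_i\rs\alpha$, so that $s_i\subseteq v_i\oplus g$. The sets $\pi_{\alpha_i,v_i}^{-1}(F_i[v_i\oplus g])$ belong to $\mc F_\alpha[g]\cap N[g]$. So they have a common point $z\in N[g]$, and then $z\in\Lambda_N$. We have $e^{v_i\oplus g}_{\alpha_i}(z)=\pi_{\alpha_i,v_i}(z)\in F_i[v_i\oplus g]$. Since $s_i$ decides this statement, $z\in H(\alpha_i,s_i,\dot F_i)$.
\end{proof}

\begin{defn}
A set $O\subseteq\Lambda_N$ in $V$ is \textbf{$N$-open} if, for some node $t$ and some name $\dot U$ for an open set,
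\[
t\forces O=\{\sigma\in\Lambda_N:\sigma[\dot g]\in\dot U\}.
\]
We then say that $t$ \emph{determines the trace} $O$ of $\dot U$. For a given $\dot U$, a dense open set of nodes determine a trace.
\end{defn}

\begin{defn}\label{datum}
An \textbf{$N$-datum} is a triple $(\langle\sigma_n\rangle,y,\mc O)$ in $V$ such that:
\begin{enumerate}
\item[(i)] each $\sigma_n\in\Lambda_N$, and each member of $\mc H_N$ contains $\sigma_n$ for almost all $n$;
\item[(ii)] $y\in\Lambda$, and $y[\dot g]$ is forced to be the $\mc U$-limit of $\langle\sigma_n[\dot g]\rangle$;
\item[(iii)] $\mc O$ is a family of at most $\aleph_1$ many $N$-open sets, and $\{n:\sigma_n\in O\}\in\mc U$ for each $O\in\mc O$.
\end{enumerate}
\end{defn}

\begin{lem}\label{key}
Let $\langle\sigma_n\rangle$ and $y$ satisfy \textup{(i)} and \textup{(ii)}. Let $g$ be generic and $\alpha<\delta_N$.
\begin{enumerate}
\item[(a)] The point $e^g_\alpha(y)$ lies in every member of $\mc F_\alpha[g]\cap N[g]$. Hence every $A\subseteq X_\alpha[g]$ in $N[g]$ that contains this point is positive.
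\item[(b)] For $l<m$, let $t_l$ determine the trace $O_l$ of $\dot U_l$, and let $\{n:\sigma_n\in O_l\}\in\mc U$. Suppose each $t_l$ has height at least $\delta_N$ and agrees with $g$ on $[\alpha,\delta_N)$. Put $O=\Lambda_N\cap\bigcap_{l<m}O_l$. Then for $\sigma\in\Lambda_N$, we have $\sigma\in O$ if and only if $e^g_\alpha(\sigma)\in O$. Moreover, every positive $A\subseteq X_\alpha[g]$ in $N[g]$ meets $O$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $F\in\mc F_\alpha[g]$ have a name $\dot F\in N$. Condition (i), applied to $H(\alpha,g\rs\delta_N,\dot F)$, gives $e^g_\alpha(\sigma_n)\in F$ for almost all $n$. Condition (ii), applied to each branch $v\oplus g$, shows that $e^g_\alpha(y)$ is the $\mc U$-limit of these points. So it lies in $F$. The second assertion follows by elementarity.

(b) Put $v_l=t_l\rs\alpha$, so that $t_l\rs\delta_N\subseteq v_l\oplus g$. For $\sigma\in\Lambda_N$, the point $e^g_\alpha(\sigma)$ is in $\Lambda_N$. The node $t_l$ forces both it and $\sigma$ to take the value $\sigma[v_l\oplus g]$. This proves the first assertion.

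Let $F$ be the smallest $\mc U$-closed set including $A$. It is obtained by adding $\mc U$-limits $\omega_1$ times, which assigns a rank to each of its points. By maximality, $F\in\mc F_\alpha[g]\cap N[g]$. As in (a), $e^g_\alpha(\sigma_n)\in F$ for almost all $n$. So $F\cap O\neq\emptyset$.

Take $z\in F\cap O$ of least rank, and suppose $z\notin A$. By elementarity, $z$ is the $\mc U$-limit in $X_\alpha[g]$ of a sequence $\langle z_i\rangle\in N[g]$ of points of $F$ of smaller rank. This sequence is in $V$, and so in $N$. The statement ``$z(v_l)$ is the $\mc U$-limit of $\langle z_i(v_l)\rangle$ in $\dot X$'' has its parameters in $N$ and holds for the branch $v_l\oplus g$. It is therefore forced by $t_l\rs\delta_N$. Since $t_l\forces z(v_l)\in\dot U_l$, we get $\{i:z_i\in O_l\}\in\mc U$. This holds for each $l$, so some $z_i$ is in $O$, contradicting the choice of $z$.
\end{proof}

\subsection{The poset}

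Suppose that each $N\in\mc N$ has been assigned an $N$-datum $(\langle\sigma^N_n\rangle,y_N,\mc O_N)$. Write $N\lhd M$ if $N\in M$ and $y_N\in M$. For $M\in\mc N$, let $\mc D_M$ consist of the sets
\[
\{N\in\mc N:a\in N\}\quad(a\in M)\qquad\text{and}\qquad\{N\in\mc N:y_N\in O\}\quad(O\in\mc O_M).
\]

\begin{defn}
A condition in $\mc P$ is a pair $p=(\mc M_p,R_p)$. Here $\mc M_p$ is a finite $\lhd$-chain in $\mc N$, and $R_p$ is a finite set of triples $(M,\gamma,B)$ with $M\in\mc M_p$, $\gamma<\delta_M$ and $B\in\mc D_M$. For each such triple, we require that every $N\in\mc M_p$ with $\gamma<\delta_N<\delta_M$ belong to $B$. The order is reverse inclusion in both coordinates.
\end{defn}

\begin{lem}\label{proper}
$\mc P$ is proper and preserves $S$.
\end{lem}

\begin{proof}
Let $M^*$ be a countable elementary submodel of a much larger $H(\chi)$, containing $H(\theta)$, $\mc P$, the assignment of data, and the objects fixed earlier. Put $M=M^*\cap H(\theta)$ and $\delta=\delta_M$. By Miyamoto's criterion \cite{Mi}, it suffices to extend each $p\in\mc P\cap M^*$ to a $q$ such that $(q,s)$ is $(M^*,\mc P\times S)$-generic for all $s\in S_\delta$. Take $q=(\mc M_p\cup\{M\},R_p)$.

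Let $D\in M^*$ be dense open in $\mc P\times S$, and let $(r,t)\in D$ extend $(q,s)$. We must find a member of $D\cap M^*$ compatible with $(r,t)$. The chain $\mc M_r$ consists of $\bar{\mc M}=\mc M_r\cap M$, followed by models $M=N_0\lhd\dots\lhd N_{k-1}$.

Consider the triples $(N_j,\gamma,B)\in R_r$ with $\gamma<\delta$. For these, either $j=0$ or $M\in B$. If $B$ is given by an element $a\in N_j$, then $a\in M$ in both cases. Let $a^*$ be the finite set of these elements $a$. If $B$ is given by $O\in\mc O_{N_j}$, then $O\cap M$ is $M$-open, and $\{n:\sigma^M_n\in O\}\in\mc U$. For $j=0$ this is (iii); for $j>0$ it follows from (ii), since $y_M\in O$. List these sets $O\cap M$ as $O_l$ $(l<m)$, determined by nodes $t_l$ of height at least $\delta$. By coherence, choose $\alpha<\delta$ such that all the $t_l$ agree with $s$ on $[\alpha,\delta)$.

Let $g\supseteq t$ be generic. In $V[g]$, let $E$ be the set of all $\langle e^g_\alpha(y_{N'_j}):j<k\rangle$ arising from some $(r',t')\in D$ such that
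\begin{quote}
$t'\subseteq g$, the chain $\mc M_{r'}$ consists of $\bar{\mc M}$ followed by $N'_0\lhd\dots\lhd N'_{k-1}$, and $a^*\subseteq N'_0$.
\end{quote}
Then $E\in M^*[g]$. Being a subset of $(\kappa^{S_\alpha})^k$, it has a name in $M$. Put $z_j=e^g_\alpha(y_{N_j})$. The pair $(r,t)$ shows that $\langle z_j:j<k\rangle\in E$.

Let $E_k=E$. For $j<k$, let $E_j$ be the set of $j$-tuples $\vec z$ for which $\{z:\vec z^{\,\frown}z\in E_{j+1}\}$ is positive. All the $E_j$ are in $M[g]$, and $\langle z_i:i<j\rangle\in N_j[g]$. Applying Lemma \ref{key}(a) to $N_{k-1},\dots,N_0$ in turn, we get $\langle z_i:i<j\rangle\in E_j$ for each $j$. So $E_0$ contains the empty tuple.

Now apply Lemma \ref{key}(b) to $M$, $k$ times. This yields a tuple in $E\cap M$ whose entries lie in all the $O_l$. By elementarity, it arises from some $(r',t')\in D\cap M^*$. Then $t'\subseteq s$. The first assertion of Lemma \ref{key}(b) gives $y_{N'_j}\in O_l$ for all $j$ and $l$.

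We check that $(\mc M_r\cup\mc M_{r'},R_r\cup R_{r'})$ is a condition. Its first coordinate is a chain, since $N'_{k-1}\lhd M$. The triples in $R_{r'}$ constrain only members of $\mc M_{r'}$. The only triples in $R_r$ that constrain the $N'_j$ are those considered above. They are respected because $a^*\subseteq N'_j$ and $y_{N'_j}\in O_l$. So $(r',t')$ is compatible with $(r,t)$, and this conclusion is absolute to $V$.
\end{proof}

\begin{lem}\label{chain}
There is in $V$ a $\lhd$-chain $\langle N_\xi:\xi<\omega_1\rangle$ such that, writing $y_\xi=y_{N_\xi}$:
\begin{enumerate}
\item[(a)] for limit $\xi$, each member of $\mc H_{N_\xi}\cup\mc O_{N_\xi}$ contains $y_\eta$ for all sufficiently large $\eta<\xi$;
\item[(b)] for generic $g$, the point $y_\xi[g]$ belongs to $N_{\xi+1}$ and to every member of $\mc C[g]\cap N_\xi[g]$.
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate each $\mc D_M$ as $\{B^M_i:i<\omega_1\}$. For $0<\delta<\omega_1$ and $i<\omega_1$, let $D_{\delta,i}$ be the set of $p$ having a triple $(M,\gamma,B)\in R_p$ with $\gamma<\delta$ such that
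\[
\text{either}\quad\delta_M=\delta\text{ and }B=B^M_i,\qquad\text{or}\quad\delta_M>\delta\text{ and }B=\{N:\delta\in N\}.
\]
This set is dense. Indeed, given $p$, add a model on top if necessary, and let $M$ be the first model with $\delta_M\ge\delta$. Let $\gamma$ be the largest $\delta_N<\delta$ with $N\in\mc M_p$, or $0$ if there is none. The required triple then constrains no model of the condition, so it may be added.

By PFA$(S)$, some filter meets all the $D_{\delta,i}$. Let $\langle N_\xi\rangle$ list its models in increasing order. The second alternative prevents any $\delta_{N_\xi}$ from lying in $(\gamma,\delta]$. So the ordinals $\delta_{N_\xi}$ form a closed unbounded set. For limit $\xi$, the first alternative shows that each member of $\mc D_{N_\xi}$ contains $N_\eta$ for all large $\eta<\xi$. This proves (a) for $\mc O_{N_\xi}$, and shows that $N_\xi=\bigcup_{\eta<\xi}N_\eta$.

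Given $H(\alpha,s,\dot F)\in\mc H_{N_\xi}$, we thus have $\alpha,\dot F\in N_\eta$ for all large $\eta<\xi$. For such $\eta$, Lemma \ref{key}(a) shows that $s$ forces $e^{\dot g}_\alpha(y_\eta)\in\dot F$. This completes (a). Part (b) follows from $y_\xi\in N_{\xi+1}$ and Lemma \ref{key}(a) with $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tight}]
Let $\mc U$ be a free ultrafilter. It remains one in $V[g]$. In any space, the smallest $\mc U$-closed set including a countable set has cardinality at most $\cc$. So it suffices to show that $\mc U$-closed subsets of compact countably tight spaces are closed.

Suppose instead that we have names for such a space $X$, a $\mc U$-closed set $Y$, and a point $z\in\overline Y\setminus Y$. Let $\mc C$ consist of the sets $Y\cap\overline V$, where $V$ is a neighborhood of $z$. For $x\in Y$, choose an open $U(x)\ni x$ with $z\notin\overline{U(x)}$. We require the members of $\mc N$ to contain names for all of these objects.

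Given $N$, use Lemma \ref{fip} to choose $\langle\sigma^N_n\rangle$ satisfying (i). By compactness there is $y_N$ satisfying (ii), and by Lemma \ref{key}(a) it is forced to lie in $Y$. Let $\mc O_N$ consist of all the traces of $\dot U(y_N[\dot g])$ determined by nodes of $S$. This gives an $N$-datum.

Apply Lemma \ref{chain}, and put $x_\xi=y_\xi[g]$. For limit $\xi$, the set $U(x_\xi)$ contains $x_\eta$ for all large $\eta<\xi$. By induction on $\xi$, the set $\{x_\eta:\eta\le\xi\}$ is covered by finitely many $U(x_\eta)$ with $\eta\le\xi$. Some neighborhood $V\in N_{\xi+1}[g]$ of $z$ has closure disjoint from the closures of these finitely many sets. By Lemma \ref{chain}(b), $\overline V$ contains every $x_\eta$ with $\eta>\xi$. So $\langle x_\xi\rangle$ is a free sequence. A complete accumulation point of it contradicts countable tightness.
\end{proof}

\subsection{Making the sequence continuous}

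From now on, $\mc U$ is the cofinite filter and $\dot X$ is forced to be tame and countably compact.

\begin{lem}\label{converge}
For each $N\in\mc N$ there is an $N$-datum $(\langle\sigma_n\rangle,y,\mc O)$ such that, for every generic $g$, the following holds in $V[g]$: if $\langle\tau_n\rangle$ is a sequence in $\Lambda_N$ which is eventually in each member of $\mc H_N\cup\mc O$, then $\tau_n[g]\to y[g]$.
\end{lem}

\begin{proof}
Work in $V$. Call $\mc G$ \emph{admissible} if it has the finite intersection property and consists of $\mc H_N$ together with at most $\aleph_1$ many $N$-open sets. The union of an increasing chain of at most $\aleph_1$ admissible families is admissible. Let $\dot K(\mc G)$ name the set
\[
\bigcap\Bigl\{\overline{\{\sigma[\dot g]:\sigma\in G\}}:G\text{ is a finite intersection of members of }\mc G\Bigr\}.
\]
This is a closed subset of the closure of $N\cap\kappa$, and it shrinks as $\mc G$ grows. Since $\mathfrak p>\aleph_1$ in $V$, some sequence in $\Lambda_N$ is eventually in each member of $\mc G$. By countable compactness, $\dot K(\mc G)$ is therefore forced to be non-empty.

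We shall repeatedly use this observation:
\begin{quote}
$(*)$ Let $\mc G$ be admissible, and let $t$ force that $x\in\dot K(\mc G)$ and that $\dot U_i$ $(i<\omega)$ are open neighborhoods of $x$. Then there are $t'\supseteq t$ and an admissible $\mc G'\supseteq\mc G$ such that $t'\forces\dot K(\mc G')\subseteq\bigcap_i\overline{\dot U_i}$.
\end{quote}
To see it, let $t'$ determine the traces of all the $\dot U_i$, and add these traces to $\mc G$. The finite intersection property is kept because $t'\forces x\in\dot K(\mc G)$.

We claim that for each admissible $\mc G$ and each $t\in S$, there are $t'\supseteq t$ and an admissible $\mc G'\supseteq\mc G$ such that $t'\forces|\dot K(\mc G')|=1$.

By tameness, $\dot K(\mc G)$ is forced to have a non-empty compact relative $G_\delta$ of cardinality less than $2^{\aleph_2}$. Apply regularity and $(*)$ at a point of that set. After extending $t$ and $\mc G$, we may thus assume that $t$ forces $\dot K(\mc G)$ itself to be compact and of cardinality less than $2^{\aleph_2}$.

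If the claim fails, then $t\forces|\dot K(\mc G')|\ge2$ for every admissible $\mc G'\supseteq\mc G$. Each such $\mc G'$ then has admissible extensions $\mc G^0$ and $\mc G^1$ with
\[
t\forces\dot K(\mc G^0)\cap\dot K(\mc G^1)=\emptyset .
\]
To construct them, start with $\mc G^0=\mc G^1=\mc G'$ and run through the $\aleph_1$ nodes above $t$. Extend the current node to one that decides distinct points $x^0\in\dot K(\mc G^0)$ and $x^1\in\dot K(\mc G^1)$. Take names for neighborhoods of these points with disjoint closures, and enlarge both families by $(*)$. At the end, the nodes forcing disjointness are dense above $t$.

Iterating this splitting and taking unions at limits, we build in $V$ admissible families $\mc G_w\supseteq\mc G$ for $w\in2^{<\omega_2}$. They increase along branches, and $t$ forces $\dot K(\mc G_{w0})\cap\dot K(\mc G_{w1})=\emptyset$. Let $g\supseteq t$ be generic. By compactness, each $w\in(2^{\omega_2})^V$ gives a point of $\bigcap_{\zeta<\omega_2}K(\mc G_{w\rs\zeta})$, and different $w$ give different points. As $S$ is ccc and has size $\aleph_1$, it preserves cardinals and the value of $2^{\aleph_2}$. So $|K(\mc G)|\ge2^{\aleph_2}$ in $V[g]$. This contradiction proves the claim.

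Starting from $\mc H_N$, apply the claim successively to all the nodes of $S$. We obtain an admissible $\mc G=\mc H_N\cup\mc O$ for which $\dot K(\mc G)$ is forced to be a singleton. Let $y\in\Lambda$ name its element. If $\langle\tau_n\rangle$ is eventually in each member of $\mc G$, then $y[g]$ is the only possible cluster point of $\langle\tau_n[g]\rangle$. By countable compactness, $\tau_n[g]\to y[g]$. Any such sequence from $V$ serves as $\langle\sigma_n\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take names for $X$, $\mc C$ and $\langle C_\alpha:\alpha<\omega_1\rangle$, and require the members of $\mc N$ to contain them. Apply Lemma \ref{chain} to the data given by Lemma \ref{converge}. In $V[g]$, put $h(\xi)=y_\xi[g]$.

If $\eta_n$ increases to $\xi$, then $h(\eta_n)\to h(\xi)$, by Lemmas \ref{chain}(a) and \ref{converge}. So $h$ is continuous. Since $\bigcap\mc C=\emptyset$, some member of $\mc C\cap N_{\xi+1}[g]$ omits $h(\xi)$. By Lemma \ref{chain}(b), that member contains $h(\eta)$ for all $\eta>\xi$. So $h$ is one-to-one. The same lemma gives $h(\xi)\in C_\alpha$ whenever $\alpha<\delta_{N_\xi}$.

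The range of $h$ has at most one complete accumulation point in $X$. For two such points would have disjoint closed neighborhoods, whose pre-images would be disjoint closed unbounded subsets of $\omega_1$. After discarding an initial segment of $\omega_1$, we may therefore assume that each $h(\xi)$ has a neighborhood with bounded pre-image. Since $h$ is an embedding on each compact interval $[0,\zeta]$, it is an embedding of $\omega_1$.
\end{proof}

\end{document}
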